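\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\spn}{\mathtt{sp}}
\newcommand{\wt}{\mathtt{wt}}
\newcommand{\imb}{\mathtt{imb}}
\newcommand{\Da}{\mathcal{D}_{a}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Separation Fairness for Exactly Balanced\\ Spanning Tree Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
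\maketitle

\begin{abstract}
Redistricting plans are often audited against samples from the balanced spanning tree distribution. Chen, Munagala and Sankar showed that a smoothed two-district version of this distribution on a grid keeps any two adjacent vertices together with probability bounded away from zero. They left open the cases of exact balance and of more than two districts. We resolve both for every fixed number of districts, and we determine the order of the separation probability. On the $m\times n$ grid with $m\ge n$, the largest probability with which an edge is cut is $\Theta(n^{-3/4})$. The upper bound also holds for the smoothed two-district distribution, uniformly in the smoothing parameter.

Along the way, we count spanning forests with prescribed component sizes up to a constant factor. This proves a conjecture of the same authors. We also show that a uniform spanning tree of the grid can be cut into two equal halves with probability $\Theta(n^{-3/4})$.
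\end{abstract}

\section{Introduction}

A standard way to test an electoral map for gerrymandering is to draw many random maps and ask whether the given one is an outlier among them. The test is only as neutral as the random maps. If the reference distribution nearly always places a district line between two particular neighboring precincts, then a map that splits them on purpose will look ordinary. This paper determines how often the most common reference distribution splits a given pair of neighbors on a grid.

\subsection{Spanning Tree Distributions with Prescribed Sizes}

Let $G=(V,E)$ be the $m\times n$ grid, where $m\ge n\ge 2$. Its vertices represent precincts of equal population. A \emph{plan} is an ordered partition $P=(P_1,\dots,P_k)$ of $V$ into connected sets, called districts. An edge is \emph{cut} if its endpoints lie in different districts. We write $\spn(\cdot)$ for the number of spanning trees of a graph, and $\spn(P)=\prod_i\spn(G[P_i])$ for the \emph{score} of a plan.

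For a vector $a=(a_1,\dots,a_k)$ of positive integers with sum $mn$, let $Z(a)$ be the total score of the plans with $|P_i|=a_i$ for all $i$. The distribution $\Da$ gives each such plan probability $\spn(P)/Z(a)$. When all $a_i$ are equal, this is the \emph{exactly balanced spanning tree distribution}. We call $a$ \emph{$\delta$-admissible} if $a_i\ge\delta mn$ for every $i$.

\subsection{Separation Fairness and Our Results}

The following notion is due to Chen, Munagala and Sankar~\cite{CMS}.

\begin{definition}
A distribution on plans is \emph{$\alpha$-fair} if no edge is cut with probability greater than $1-\alpha$.
\end{definition}

Their main theorem concerns $k=2$ and the $\lambda$-smooth distribution, which weights a plan by $\spn(P)e^{-\lambda\,\imb(P)}$, where $\imb(P)=\frac12\bigl||P_1|-|P_2|\bigr|$. For each fixed $\lambda\ge0$, they show that this distribution is $f_\lambda$-fair on all large grids. The constant $f_\lambda>0$ is very small, and it tends to $0$ in the exactly balanced limit $\lambda\to\infty$. They ask whether fairness holds under exact balance, and whether it holds for larger $k$. We study the quantitative form of both questions:
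\begin{quote}
With $k$ districts of exactly prescribed sizes, how likely is the most likely edge to be cut?
\end{quote}

\paragraph{Main Result.} We answer this up to a constant factor, for every fixed $k$ and every aspect ratio.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\delta>0$ there are $c,C,n_0>0$ such that, for all $m\ge n\ge n_0$ and every $\delta$-admissible $a$,
\[
c\,n^{-3/4}\;\le\;\max_{e\in E}\;\Pr_{\Da}[e\text{ is cut}]\;\le\;C\,n^{-3/4}.
\]
In particular, the exactly balanced distribution is $(1-O(n^{-3/4}))$-fair, and this rate is optimal.
\end{theorem}

The upper bound passes to every mixture of these distributions, so it also covers balance up to a tolerance. For two districts we need no restriction on the sizes.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ with the following property. Let $k=2$, and sample a plan with probability proportional to $\spn(P)\,\psi(\imb(P))$, where $\psi\ge0$ is nonincreasing and does not vanish on all plans. Then every edge is cut with probability at most $Cn^{-3/4}$.
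\end{theorem}

Thus the constant $f_\lambda$ of~\cite{CMS} can be replaced by $1-Cn^{-3/4}$, simultaneously for all $\lambda\ge0$. The proof also gives the order of three other basic quantities.

\begin{theorem}\label{thm:count}
In the setting of Theorem~\ref{thm:main}, with constants depending only on $k$ and $\delta$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $Z(a)=\Theta\bigl(n^{-2(k-1)}\,\spn(G)\bigr)$.
\item The expected number of cut edges under $\Da$ is $\Theta(n^{5/4})$.
\item If $mn$ is even, a uniform spanning tree of $G$ has an edge whose removal leaves two equal components with probability $\Theta(n^{-3/4})$.
\end{enumerate}
\end{theorem}

Conjecture~1 of~\cite{CMS} says that, for $k=2$, the plans with imbalance $0$, $1$, $2$ and $3$ have total scores of the same order. It is a special case of~(i).

\paragraph{Connection to ReCom.} A step of the ReCom chain~\cite{DDS} merges two districts and draws spanning trees of the union until one can be split evenly. By~(iii), an exact split of an $m\times n$ rectangle takes $\Theta(n^{3/4})$ draws on average. Theorem~\ref{thm:main} applies to the target distribution of the reversible variant of the chain~\cite{CDRR}. We make no claim about the stationary distribution of the original chain.

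\paragraph{Technical Contribution.} The exponent $3/4$ comes from loop-erased random walk. The difficulty is that the size constraint has polynomially small probability, so conditioning on it could in principle pin a district boundary to one edge. We rule this out by bounding the Fourier transform of the vector of district sizes at every frequency (Theorem~\ref{thm:fourier}).

For a frequency $\theta$, we run Wilson's algorithm in an adaptive order. The order is chosen to wall off many \emph{pockets} of diameter about $R=|\theta|^{-1/2}$ along the future district boundaries. Different pockets are filled independently, and each moves about $R^2$ vertices between districts at random. Each therefore damps the Fourier transform by a constant factor. We locate the pockets along a level line of a harmonic function, and obtain $\Omega(n/R)$ of them. The resulting bound $\exp(-cn|\theta|^{1/2})$ integrates to $O(n^{-2(k-1)})$, with no logarithmic loss.

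For the lower bounds we use boundaries that run from the bottom of the grid to the top. The Fourier bound shows that the area to the left of such a boundary is equidistributed modulo $n$. Shifting the boundary by one column changes that area by exactly $n$, so every prescribed size can be reached.

\subsection{Related Work}

\paragraph{Separation Fairness.} The closest earlier work is~\cite{CMS}. Its proof modifies a plan near a cut edge, at the price of a bounded change in the sizes, which is why it needs a smooth constraint. We do not use local modifications. We do follow~\cite{CPT,CMS} in viewing district boundaries as loop-erased walks in the dual graph.

\paragraph{Balanced Forests.} Cannon, Pegden and Tucker-Foltz~\cite{CPT} showed that, for fixed $k$, an inverse-polynomial fraction of the $k$-component forests of a grid are balanced. This had been conjectured in~\cite{CLLV}. Splitting probabilities for strips of width two are studied in~\cite{GT,DNW}. Procaccia and Tucker-Foltz~\cite{PT} showed that the score penalizes long boundaries. Kassel, Kenyon and Wu~\cite{KKW} computed size moments and edge-separation probabilities for two-component forests with no size constraint.

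\paragraph{Loop-Erased Walks.} The planar exponents $3/4$ and $5/4$ were established by Kenyon~\cite{Kenyon}. We use their up-to-constants forms, which come from~\cite{Masson,BM,Lawler,BLV}. Our way of closing a pocket adapts the argument with successively finer nets from Schramm's finiteness theorem~\cite{Schramm}. Bounding a Fourier transform by conditioning until independent summands appear is a classical route to local limit theorems; see, for example, Dobrushin and Tirozzi~\cite{DT}.

\section{Preliminaries}\label{sec:prelim}

We take $V=\{1,\dots,m\}\times\{1,\dots,n\}$, so there are $m$ columns of height $n$. Distances and diameters are in the $\ell_\infty$ norm, and $B(x,r)=\{y\in V:|x-y|\le r\}$. The word \emph{disc} always refers to a Euclidean ball in $\Z^2$.

Constants $c,C>0$ may change from line to line. Unless called absolute, they may depend on $k$, on $\delta$, and on a parameter $\eps\in(0,\frac12]$ introduced below. They depend on nothing else. We assume that $n$ is large in terms of these parameters.

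The \textbf{dual graph} $G^*$ has a vertex $o$ for the outer face and a set $\Fa$ of inner faces. We identify $\Fa$ with a rectangle in $\Z^2$, so that a step out of $\Fa$ is a step to $o$. A \textbf{bond} is an edge cut with two connected sides. Bonds are dual to simple cycles of $G^*$, and every edge cut is a disjoint union of bonds.

The three lemmas of this section are routine, and we prove them in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:bond}
The edges of a bond of $G$ can be listed so that consecutive edges lie on a common unit square. Suppose both sides have diameter at least $\rho$, where $\rho\le n-1$. Then the set of endpoints of these edges has diameter at least $\rho$, and there are at least $\rho$ edges.
\end{lemma}

\subsection{Spanning Forests via Random Walks}

The number $Z(a)$ counts spanning forests with labeled components $F_1,\dots,F_k$ of sizes $a_1,\dots,a_k$. Let $Z(a;e)$ count those in which $e$ is cut, so that $\Pr_{\Da}[e\text{ is cut}]=Z(a;e)/Z(a)$.

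\begin{definition}[Seeds and Completions]
A \emph{seed} is a tuple $\Gamma=(\Gamma_1,\dots,\Gamma_j)$ of vertex-disjoint trees in $G$. We also write $\Gamma$ for its vertex set. A \emph{completion} of $\Gamma$ is a spanning forest with components $F_1\supseteq\Gamma_1,\dots,F_j\supseteq\Gamma_j$. A \emph{hole} is a connected component of $G-\Gamma$.
\end{definition}

The number of completions is $\spn(G/\Gamma)$, where $G/\Gamma$ is obtained by merging all vertices of the seed into one. In a uniform completion, the edge sets incident to different holes are independent and uniform.

The \textbf{random walk on $G$} picks one of the four directions uniformly, and stays put if that step would leave $V$. To \textbf{grow} a seed from $x$, we run the walk from $x$ until it hits the seed, erase its loops in chronological order, and add the resulting \emph{branch} to the tree that was hit. By Wilson's theorem~\cite{Wilson}, a possible outcome $\Gamma'$ has probability $\spn(G/\Gamma')/\spn(G/\Gamma)$. Consequently, we may sample a uniform completion by first growing from any adaptively chosen vertices and then completing uniformly.

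\begin{lemma}\label{lem:rw}
The walk on $G$ has the following properties. The constants $C$ and $\xi>0$ in (a)--(c) are absolute.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Let $1\le s\le t\le n$, and let $K$ be a connected set of diameter at least $t$ that meets $B(x,s)$. A walk started in $B(x,s)$ leaves $B(x,t)$ before hitting $K$ with probability at most $C(s/t)^\xi$. A walk started outside $B(x,t)$ enters $B(x,s)$ before hitting $K$ with probability at most $C(s/t)^\xi$.
\item If $h:V\to[0,1]$ is harmonic on $B(x,r-1)$, then $|h(y)-h(x)|\le C|x-y|/r$ for all $y$.
\item If $H\ge0$ is subharmonic on $B(x,r)$ and $1\le r\le n$, then $H(x)\le Cr^{-2}\sum_{y\in B(x,r)}H(y)$.
\item Let $K$ be a connected set of diameter at least $\eps n$ that meets $B(x,n)$. The walk from $x$ hits $K$ before leaving $B(x,4n)$ with probability at least $c$.
\end{enumerate}
\end{lemma}

Using (a), fix an absolute constant $C_0\ge2$ such that, for connected $K$ of diameter at least $\eps n$ and $1\le s\le\eps n/C_0$,
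\begin{equation}\label{eq:half}
\dist(x,K)\le2s\quad\Longrightarrow\quad\Pr\nolimits_x\bigl[\text{hit $K$ before leaving }B(x,C_0s)\bigr]\ge\tfrac12 .
\end{equation}

For a finite set $D\subset\Z^2$, let $g_D(x)$ be the expected number of visits to $x$ by a simple random walk started at $x$ and stopped on leaving $D$. This is increasing in $D$.

\begin{lemma}\label{lem:score}
Suppose the cut edges of a plan $P$ are dual to a union of cycles through $o$, and let $x_1,\dots,x_t$ be the inner faces on these cycles. Then
\[
\frac{\spn(P)}{\spn(G)}=\prod_{j=1}^t\tfrac14\,g_{\Fa\setminus\{x_1,\dots,x_{j-1}\}}(x_j).
\]
For a single cycle $o,x_1,\dots,x_t,o$, this is the probability that the loop-erasure of a simple random walk from $x_1$, stopped on leaving $\Fa$, is the cycle without its first edge.
\end{lemma}

\subsection{Results Taken from the Literature}

We use two classical facts about merging two vertices of a connected multigraph; see~\cite{LP}. First, this multiplies the number of spanning trees by the effective resistance between the two vertices. Second, it can only raise the probability that the uniform spanning tree lies in a given decreasing family of edge sets. The second fact is the Feder--Mihail inequality~\cite{FM}, applied to an auxiliary edge between the two vertices.

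We also use two sharp estimates for loop-erased walk.

\begin{theorem}[\cite{Masson,BM,Lawler}]\label{thm:escape}
Let $s\ge1$ be an integer, and let $D\subset\Z^2$ be a finite set containing the disc of radius $4s$ about $0$. Take the loop-erasure of a simple random walk from $0$ stopped on leaving $D$, and let $\eta$ be its initial part up to its first exit from the disc of radius $s$. An independent walk from a neighbor of $0$ avoids $\eta$ until it leaves that disc with probability at most $Cs^{-3/4}$, where $C$ is absolute.
\end{theorem}

In the notation of~\cite{BM}, this probability is $O(\mathrm{Es}(s))$ by Corollary~3.4 and Theorem~3.9 there. That paper also shows that $s^2\,\mathrm{Es}(s)$ is comparable to the expected length of a loop-erased walk run to distance $s$. This length is $\Theta(s^{5/4})$ by the work of Lawler~\cite{Lawler}; see the opening note in the revised version of~\cite{BM2}.

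\begin{theorem}[{Special case of \cite[Theorem~1.2]{BLV}}]\label{thm:blv}
Consider a rectangle in $\Z^2$ with both sides between $\delta n/4$ and $n$. Fix boundary edges in the middle thirds of its bottom and top sides. Run a simple random walk that enters through the first edge and is conditioned to leave through the second. Its loop-erasure contains each horizontal edge in the central ninth of the rectangle with probability at least $cn^{-3/4}$.
\end{theorem}

\section{Separation Fairness of $\Da$ on a Grid}\label{sec:main}

This section proves Theorems~\ref{thm:main}--\ref{thm:count}, assuming two results that are established in Sections~\ref{sec:fourier} and~\ref{sec:arm}. We first set up a way of counting seeds and state these two results. We then bound $Z(a)$ and $Z(a;e)$ from above and from below.

\subsection{Contacts and Weighted Seeds}

\begin{definition}[Wide and Linked Seeds]
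A seed is \emph{wide} if each of its trees has diameter at least $\eps n$. It is \emph{linked} if, however its trees are divided into two nonempty groups, the two groups are within distance $n/\eps$ of each other. A \emph{scale} is an integer $R$ with $2\le R\le\eps n/C_0$.
\end{definition}

The sizes of a completion can fluctuate only where the trees of the seed leave room between them. The next quantity measures how much of that room has been used up.

\begin{definition}[Contact Number]
For a scale $R$, tile the plane by $R\times R$ cells. A vertex is a \emph{contact} of $\Gamma$ if it is within distance $R$ of two different trees. A column is \emph{shared} if it meets two different trees. Put
\[
\kappa_R(\Gamma)=\#\{\text{cells containing a contact}\}+\tfrac1n\,\#\{\text{shared columns}\}.
\]
For vertex sets $K,K'$, define $\kappa_R(K,K')$ in the same way, with $K$ and $K'$ in the role of the two trees.
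\end{definition}

The function $\kappa_R(K,\cdot)$ is monotone and subadditive. Adding a path $\gamma$ to $\Gamma$, as a branch or as a new tree, raises $\kappa_R(\Gamma)$ by at most $\kappa_R(\Gamma,\gamma)$.

\begin{lemma}\label{lem:walk}
There is $\beta>0$, depending only on $\eps$, such that the following holds for every scale $R$. Let $K$ be a nonempty union of connected sets, each of diameter at least $\eps n$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item The trace $X$ of a walk from any vertex, stopped on $K$, satisfies $\E\,e^{\beta\kappa_R(K,X)}\le2$.
\item Let $v\notin K$ and $H(y)=\Pr_y[\text{hit $v$ before }K]$. The trace $X$ of a walk from a vertex outside $B(v,R)$, stopped on $K\cup\{v\}$, satisfies
\[
\E\bigl[e^{\beta\kappa_R(K,X)};\ \text{the walk ends at }v\bigr]\le C\max_{|y-v|>R}H(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define \emph{checkpoints} as follows. The first is the first time the walk is within distance $2R$ of $K$. Each later one is the first such time once the walk has left the ball of radius $C_0R$ around the previous checkpoint. Define a second sequence of checkpoints in the same way, using the times at which the walk is in a column that meets $K$, and balls of radius $4n$. In case~(ii), allow checkpoints only outside $B(v,R)$.

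Let $J_1$ and $J_2$ be the lengths of the two sequences. Every point of $X$ that contributes to $\kappa_R(K,X)$ lies in the ball around a checkpoint of the relevant kind, or in $B(v,R)$. Hence $\kappa_R(K,X)\le C(1+J_1+J_2)$.

By \eqref{eq:half} and Lemma~\ref{lem:rw}(d), each checkpoint is the last of its sequence with conditional probability at least $c$. So $\Pr[J_i>j]\le(1-c)^j$, which gives (i) for small $\beta$.

In case~(ii), let $H^*$ be the maximum in the statement. The walk ends at $v$ with probability at most $H^*$. The strong Markov property at checkpoint $j+1$ gives $\Pr[J_i>j,\text{ the walk ends at }v]\le(1-c)^jH^*$. This gives (ii) for small $\beta$.
\end{proof}

Define the \emph{weight} of a seed at scale $R$ to be
\[
\wt_R(\Gamma)=\spn(G/\Gamma)\,e^{\beta\kappa_R(\Gamma)}.
\]
A spanning tree contains exactly one path between two given vertices $z,z'$. Viewing each such path as a seed with one tree, we get
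\begin{equation}\label{eq:first}
\sum_{\gamma:\,z\to z'}\wt_R(\gamma)=\spn(G).
\end{equation}

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a wide seed and $R$ a scale.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item The seeds obtainable by growing $\Gamma$ from a given vertex have total weight at most $2\,\wt_R(\Gamma)$.
\item Let $|z-z'|\ge\eps n$. Consider the paths $\gamma$ from $z$ to $z'$ that avoid $\Gamma$ and come within distance $n/\eps$ of it. The seeds $(\Gamma,\gamma)$ have total weight at most $C\,\wt_R(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Wilson's theorem and Lemma~\ref{lem:walk}(i).

For (ii), we first show that the effective resistance between $\Gamma$ and $\gamma$ is at most $C$. Pick $p\in\Gamma$ within distance $n/\eps$ of $\gamma$, and let $Q$ be the subgrid formed by the columns within distance $2n/\eps$ of $p$. Both $\Gamma$ and $\gamma$ have a connected piece of diameter at least $\eps n$ inside $Q$. A minimal edge set separating these pieces in $Q$ is a bond of $Q$, so it has at least $\eps n$ edges by Lemma~\ref{lem:bond}. By Menger's theorem, the pieces are joined by at least $\eps n$ edge-disjoint paths in $Q$. A unit flow split equally among these paths has energy at most $|E(Q)|/(\eps n)^2\le C$.

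It follows that $\spn(G/(\Gamma,\gamma))$ is at most $C$ times the number of completions of $\Gamma$ that contain $\gamma$. A completion contains at most one path from $z$ to $z'$. If this path avoids $\Gamma$, it lies in the union of the branches from $z$ and $z'$. These lie in the traces $X,X'$ of two independent walks stopped on $\Gamma$. The total weight is therefore at most
\[
C\,\wt_R(\Gamma)\;\E\,e^{\beta\kappa_R(\Gamma,X)+\beta\kappa_R(\Gamma,X')}\le4C\,\wt_R(\Gamma).\qedhere
\]
\end{proof}

We can now state the two technical results. For a seed with $k$ trees, let $A=(|F_1|,\dots,|F_k|)$ be the size vector of a uniform completion. For $\theta\in\mathbb{R}^k$, put
\[
\varphi_\Gamma(\theta)=\E\,e^{\ii\langle\theta,A\rangle},\qquad\|\theta\|=\max_{i,j}\dist(\theta_i-\theta_j,\,2\pi\Z).
\]

\begin{theorem}\label{thm:fourier}
For every $\theta\in\mathbb{R}^k$ there is a scale $R=R(\theta)=\Theta\bigl(\min\{n,\|\theta\|^{-1/2}\}\bigr)$ such that every wide, linked seed $\Gamma$ with $k$ trees satisfies
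\[
|\varphi_\Gamma(\theta)|\le C\exp\Bigl(-\frac{cn}{R}+\frac\beta2\,\kappa_R(\Gamma)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:arm}
Let $e$ be any edge of $G$, and let $1\le\rho\le n-1$. The number of spanning trees $T\ni e$ for which both components of $T-e$ have diameter at least $\rho$ is at most $C\rho^{-3/4}\,\spn(G)$, where $C$ is absolute.
\end{theorem}

\subsection{Upper Bounds via Skeletons}

Call the numbers $\frac1n\sum_{i\in S}a_i$, for $S\subseteq\{1,\dots,k\}$, \emph{special}. For a vertex $y$, let $d(y)$ be the distance from its column index to the nearest special number.

\begin{proposition}\label{prop:upper}
For every $\delta$-admissible $a$ and every edge $e=uv$,
\[
Z(a)\le Cn^{-2(k-1)}\,\spn(G),\qquad Z(a;e)\le Cn^{-3/4}\,e^{-c\,d(u)/n}\,n^{-2(k-1)}\,\spn(G).
\]
\end{proposition}

We prove the second bound, and explain the first at the end. After permuting labels, which costs a factor $k^2$, it suffices to count forests of sizes $a$ with $u\in F_1$ and $v\in F_2$.

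Put $q=\lfloor\delta n^2/2\rfloor$, and fix $\eps=\eps(k,\delta)\le1/(k+1)$ so small that $(2\eps n+1)^2\le q/2$. Order $V$ column by column. A \emph{marking} of a forest is a tuple $z=(z_i,z_i')_{i\le k}$ in which $z_i$ is among the first $q$ vertices of $F_i$, the vertex $z_i'$ is among the last $q$, and
\[
|z_1-u|>\eps n,\qquad|z_2-v|>\eps n,\qquad|z_i-z_i'|>\eps n\ \text{ for all }i.
\]
Every forest being counted has at least $(q/2)^{2k}$ markings. Let $\mathcal Z$ be the set of tuples that mark at least one of these forests.

Fix $z\in\mathcal Z$. The \emph{terminals} of index $i$ are $z_i$ and $z_i'$, together with $u$ if $i=1$ and with $v$ if $i=2$. Let $I_i$ be the smallest interval of columns containing them, and put
\[
\ell(z)=\max_{i\ne j}|I_i\cap I_j|/n.
\]
A \emph{skeleton} for $z$ is a seed with $k$ trees whose $i$th tree is a minimal tree containing the terminals of index $i$. A forest marked by $z$ is a completion of exactly one skeleton for $z$.

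\begin{claim}\label{claim:geometry}
Every skeleton $\Gamma$ for $z$ is wide and linked, and $\kappa_R(\Gamma)\ge\ell(z)$ for every scale $R$. Moreover, every terminal $y$ satisfies $d(y)\le C(1+\ell(z))\,n$.
\end{claim}

\begin{proof}
Wideness is immediate. The tree $\Gamma_i$ meets every column of $I_i$, so $\kappa_R(\Gamma)\ge\ell(z)$.

Let $I_i^0\subseteq I_i$ be the interval of columns from $z_i$ to $z_i'$. In a forest marked by $z$, at most $2q\le n^2$ vertices of $F_i$ lie outside these columns. So $|I_i^0|\ge a_i/n-n$, and at most $kn$ columns belong to no $I_i$. For any division of the indices into two groups, some interval of one group is thus within $kn+1\le n/\eps$ columns of an interval of the other. Hence $\Gamma$ is linked.

Write $\Delta=(1+\ell(z))n$. The last assertion is trivial if $\Delta\ge\delta m$, so assume otherwise. We have $\sum_i|I_i|\le m+k^2\ell(z)n$ and $\sum_ia_i/n=m$. Therefore both $|I_i|$ and $|I_i^0|$ equal $a_i/n+O(\Delta)$. Also $|I_i|\ge\delta m-n>\ell(z)n$, so no $I_i$ contains another.

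Sort the intervals from left to right. The first starts within $kn$ of the first column. Consecutive intervals overlap in at most $\ell(z)n$ columns, or are separated by at most $kn$. By induction, all their ends are within $O(\Delta)$ of special numbers. The same then holds for the ends of $I_i^0$, which are the columns of $z_i$ and $z_i'$. Finally, one of $u,v$ is within $\Delta+1$ columns of an end of its interval, since otherwise $|I_1\cap I_2|>\ell(z)n$.
\end{proof}

\begin{claim}\label{claim:mass}
For every scale $R$, the skeletons for $z$ have total weight at most $CR^{-3/4}\,\spn(G)$.
\end{claim}

\begin{proof}
We begin with the pairs $(\gamma_1,\gamma_2)$ of disjoint paths from $z_1$ to $u$ and from $z_2$ to $v$. Fix $\gamma_1$. Let $N(\gamma_1)$ be the number of completions of the seed $(\gamma_1,\{v\})$, and let $H_{\gamma_1}(y)=\Pr_y[\text{hit $v$ before }\gamma_1]$. Growing this seed from $z_2$ and applying Lemma~\ref{lem:walk}(ii) gives
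\[
\sum_{\gamma_2}\wt_R(\gamma_1,\gamma_2)\le C\,N(\gamma_1)\max_{|y-v|>R}H_{\gamma_1}(y).
\]
By the strong Markov property, the maximum is attained at distance $R+1$ from $v$. The function $H_{\gamma_1}$ is subharmonic away from $v$. By Lemma~\ref{lem:rw}(c), the maximum is at most $CR^{-2}\sum_yH_{\gamma_1}(y)$, where the sum is over $R/2<|y-v|\le2R$.

For each such $y$, the quantity $\sum_{\gamma_1}N(\gamma_1)H_{\gamma_1}(y)$ counts the spanning trees $T\ni e$ in which $z_1$ is on the side of $u$ and $y$ is on the side of $v$. Both sides of such a tree have diameter at least $R/2$. Theorem~\ref{thm:arm} now gives
\[
\sum_{\gamma_1,\gamma_2}\wt_R(\gamma_1,\gamma_2)\le CR^{-3/4}\,\spn(G).
\]

The seeds $(\gamma_1,\gamma_2)$ are wide. To obtain a skeleton, we grow from $z_1'$ and $z_2'$, and then add a path from $z_i$ to $z_i'$ for each $i\ge3$. We take these indices in an order in which each $I_i$ is within $kn+1$ columns of an earlier interval. Such an order exists by the proof of Claim~\ref{claim:geometry}, and it depends only on $z$. By Lemma~\ref{lem:extend}, each of these $k$ steps multiplies the total weight by at most $C$.
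\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Counting pairs of a forest and a marking, we see that the number of forests is at most
\begin{equation}\label{eq:double}
Cn^{-4k}\sum_{z\in\mathcal Z}\ \sum_{\Gamma}\spn(G/\Gamma)\Pr\nolimits_\Gamma[A=a],
\end{equation}
where $\Gamma$ ranges over the skeletons for $z$. By Fourier inversion, $\Pr_\Gamma[A=a]\le\int|\varphi_\Gamma(\theta)|\,d\theta$, where the integral is over $[-\pi,\pi]^{k-1}\times\{0\}$. On this set $\|\theta\|\ge|\theta|$. For each $\theta$, Theorem~\ref{thm:fourier} and the two claims give, with $R=R(\theta)$,
\begin{align*}
\sum_\Gamma\spn(G/\Gamma)\,|\varphi_\Gamma(\theta)|
&\le Ce^{-cn/R}\,e^{-\beta\ell(z)/2}\sum_\Gamma\wt_R(\Gamma)\\
&\le Cn^{-3/4}\,(n/R)^{3/4}e^{-cn/R}\,e^{-\beta\ell(z)/2}\,\spn(G)\\
&\le Cn^{-3/4}\exp\bigl(-cn|\theta|^{1/2}\bigr)\,e^{-\beta\ell(z)/2}\,\spn(G).
\end{align*}
The integral of $\exp(-cn|\theta|^{1/2})$ is $O(n^{-2(k-1)})$. By Claim~\ref{claim:geometry},
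\[
\sum_{z\in\mathcal Z}e^{-\beta\ell(z)/2}\le Ce^{-c\,d(u)/n}\Bigl(\sum_{y\in V}e^{-c\,d(y)/n}\Bigr)^{2k}\le Ce^{-c\,d(u)/n}\,n^{4k}.
\]
Substituting into \eqref{eq:double} proves the bound on $Z(a;e)$.

For $Z(a)$, omit $u$ and $v$ from all the definitions. In Claim~\ref{claim:mass}, start from a single path from $z_1$ to $z_1'$, using \eqref{eq:first}, and add the other paths as before. The total weight is then at most $C\,\spn(G)$, and the rest of the argument is unchanged.
\end{proof}

\subsection{Lower Bounds via Shifted Crossings}

\begin{proposition}\label{prop:lower}
For every $\delta$-admissible $a$, we have $Z(a)\ge cn^{-2(k-1)}\spn(G)$. Moreover, there is a set $E_0$ of at most $2n^2$ edges with
\[
\sum_{e\in E_0}Z(a;e)\ge c\,n^{5/4}\,n^{-2(k-1)}\,\spn(G).
\]
\end{proposition}

Let $S$ be a grid with $w=\lfloor\delta n/2\rfloor$ columns of height $n$. A \emph{crossing} is a plan $\eta=(X,Y)$ of $S$ in which $X$ contains both left corners and $Y$ contains both right corners. Its dual cycle passes through $o$, by one edge at the bottom and one at the top. So $X$ contains the whole left column and $Y$ contains the whole right column. Let $\mu(\eta)=\spn(\eta)/\spn(S)$, and let $|\eta|$ be the number of cut edges.

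\begin{claim}\label{claim:residue}
Every residue class modulo $n$ contains integers $b,b'\in[1,wn]$ such that
\[
\sum_{\eta:\,|X|=b}\mu(\eta)\ge cn^{-2},\qquad\sum_{\eta:\,|X|=b'}\mu(\eta)\,|\eta|\ge cn^{5/4-2}.
\]
\end{claim}

\begin{proof}
We first bound the sums over all crossings. A walk from a face in the middle third of the bottom row of $S$ exits through the middle third of the top with probability at least $c/n$. This follows from gambler's ruin and the invariance principle. By Lemma~\ref{lem:score}, the crossings with both ends in the middle thirds therefore have total mass at least $c$. Given its two ends, a crossing sampled according to $\mu$ is the loop-erased walk of Theorem~\ref{thm:blv}. Hence
\begin{equation}\label{eq:total}
\sum_\eta\mu(\eta)\ge c,\qquad\sum_\eta\mu(\eta)\,|\eta|\ge cn^{5/4}.
\end{equation}

Next we apply our results to $S$, rotated so that $w$ is its height, with $\eps=\delta/4$. The forests that induce crossings are exactly the completions of the seeds $(\gamma_1,\gamma_2)$ in which $\gamma_1$ is a path between the left corners and $\gamma_2$ is a path between the right corners. Each forest completes only one such seed. These seeds are wide and linked. By \eqref{eq:first} and Lemma~\ref{lem:extend}, their total weight is at most $C\,\spn(S)$ at every scale. The same holds after growing them from both endpoints of a given edge $f$, and then the seed determines whether $f$ is cut.

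Take $\theta=(2\pi j/n,0)$ with $0<j<n$, so that $R(\theta)\le C\sqrt n$. Sum Theorem~\ref{thm:fourier} over all the seeds $(\gamma_1,\gamma_2)$. Also sum it over the grown seeds that cut $f$, and then over $f$. This gives
\[
\Bigl|\sum_\eta\mu(\eta)\,e^{2\pi\ii j|X|/n}\Bigr|+\Bigl|\sum_\eta\mu(\eta)\,|\eta|\,e^{2\pi\ii j|X|/n}\Bigr|\le Cn^2e^{-c\sqrt n}.
\]
By Fourier inversion on $\Z/n\Z$, each residue class of $|X|$ receives at least a $\frac1{2n}$ fraction of each sum in \eqref{eq:total}. A residue class contains at most $w$ possible values of $|X|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $1\le j<k$, let $s_j=a_1+\dots+a_j$, and let $b_j\equiv s_j\pmod n$ be the integer $b$ of Claim~\ref{claim:residue}. Put $t_j=(s_j-b_j)/n$, and place a copy of $S$ on the columns $t_j+1,\dots,t_j+w$ of $G$. These columns lie strictly within distance $w$ of $s_j/n$. Since $a_i/n\ge2w$ for all $i$, the copies fit inside $G$ and are disjoint.

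In the $j$th copy, choose a crossing $\eta_j$ with $|X|=b_j$. Exactly $t_jn+b_j=s_j$ vertices of $G$ lie to its left. So the crossings together define a plan $P$ of sizes $a$. Apply Lemma~\ref{lem:score} in $G$ and in each copy. Since $g_D$ is increasing in $D$,
\[
\frac{\spn(P)}{\spn(G)}\ge\prod_{j<k}\mu(\eta_j).
\]
Summing over the crossings gives the first bound. For the second, use $b'$ in place of $b$ for $j=1$, and let $E_0$ be the edge set of the first copy.
\end{proof}

\subsection{Completing the Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}

Propositions~\ref{prop:upper} and~\ref{prop:lower} give Theorem~\ref{thm:count}(i). Dividing their bounds on $Z(a;e)$ by $Z(a)$ gives
\[
\Pr_{\Da}[uv\text{ is cut}]\le Cn^{-3/4}e^{-c\,d(u)/n},\qquad\sum_{e\in E_0}\Pr_{\Da}[e\text{ is cut}]\ge cn^{5/4}.
\]
As $|E_0|\le2n^2$, this proves Theorem~\ref{thm:main}. As $\sum_ue^{-c\,d(u)/n}\le Cn^2$, it also proves Theorem~\ref{thm:count}(ii).

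Finally, let $a=(mn/2,mn/2)$. A tree has at most one edge that splits it into equal halves. So the number of spanning trees with such an edge is $\frac12\sum_eZ(a;e)$. By (i) and (ii), this is $\Theta(n^{5/4-2}\,\spn(G))$, which proves (iii).\qed

\subsection{Extension to Smooth Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
All constants here are absolute, and we may assume that $n$ is large. For an integer $1\le b\le mn/2$, let $Z_b$ be the total score of the two-district plans whose districts both have at least $b$ vertices. Let $Z_b(e)$ be the part coming from plans that cut $e$. Since $\psi$ is nonincreasing, $\psi(\imb(P))$ is a nonnegative combination of the indicators of these families. So it suffices to show that $Z_b(e)\le Cn^{-3/4}Z_b$ for every $b$.

For $b\ge mn/4$, this follows from Theorem~\ref{thm:main}. For smaller $b$, note that a set of $b$ vertices has diameter at least $\sqrt b-1$. Theorem~\ref{thm:arm}, together with the trivial bound $Z_b(e)\le2\,\spn(G)$, gives
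\begin{equation}\label{eq:Zbe}
Z_b(e)\le C\min\{b,n^2\}^{-3/8}\,\spn(G).
\end{equation}
Let $c_1$ be a small constant. If $c_1n^2\le b<mn/4$, sum Proposition~\ref{prop:lower} over all $\frac14$-admissible vectors. This gives $Z_b\ge c\,\spn(G)$, which is enough.

Now let $b<c_1n^2$ and $\rho=\lceil\sqrt b\rceil$. Take a face $x$ in the bottom row, at distance at least $10\rho$ from both ends of that row. Place a $2\rho\times2\rho$ block of faces on the bottom side, at distance $\rho$ to the right of $x$. With probability at least $c/\rho$, the walk from $x$ avoids the block, stays within distance $9\rho$ of $x$, and exits through the bottom to the right of the block. (Gambler's ruin takes it to height $\rho$, and the rest has constant probability.) Its loop-erasure then cuts off between $\rho^2$ and $C\rho^2\le mn/2$ vertices.

Summing Lemma~\ref{lem:score} over $x$ gives $Z_b\ge c\,(n/\rho)\,\spn(G)$. With \eqref{eq:Zbe}, we get $Z_b(e)/Z_b\le Cb^{1/8}/n\le Cn^{-3/4}$.
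\end{proof}

\section{Building Independent Pockets: Proof of Theorem~\ref{thm:fourier}}\label{sec:fourier}

We use two large absolute integers $L$ and $r_0$, which are fixed by the lemmas below. Put
\[
\Lambda=8L^2,\qquad r=\max\bigl\{r_0,\lfloor\|\theta\|^{-1/2}/\Lambda\rfloor\bigr\}.
\]
If $\|\theta\|=0$ or $\Lambda r>\eps n/C_0$, take $R=\lfloor\eps n/C_0\rfloor$. The theorem then follows from $|\varphi_\Gamma|\le1$. Otherwise take $R=\Lambda r$, which is a scale of the required order.

Join two indices $i,j$ when $\dist(\theta_i-\theta_j,2\pi\Z)<\|\theta\|/k$. By the triangle inequality, the resulting graph is disconnected. So we can color the indices red and blue, using both colors, in such a way that
\begin{equation}\label{eq:gap}
\dist(\theta_i-\theta_j,2\pi\Z)\ge\|\theta\|/k\qquad\text{for all red $i$ and blue $j$}.
\end{equation}
The trees of a seed, and their vertices, inherit these colors. Let $h(x)$ be the probability that the walk from $x$ first hits the current seed at a red vertex.

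\begin{definition}[Pocket]
A \emph{pocket} of $\Gamma$ is a hole of diameter less than $R$ that contains a vertex $x$ with $\dist(x,\Gamma)\ge r$ and $\frac14\le h(x)\le\frac34$.
\end{definition}

A pocket is adjacent to both colors, so all its vertices are contacts. It remains a pocket when the seed is grown from a vertex outside it. We show in turn that a pocket damps the Fourier transform, that there is a place for a new pocket as long as contacts are few, and that building one creates few contacts.

\subsection{The Effect of One Pocket}

For a hole $U$, let $A^U=(|F_1\cap U|,\dots,|F_k\cap U|)$ in a uniform completion.

\begin{lemma}\label{lem:damp}
If $U$ is a pocket, then $|\E\,e^{\ii\langle\theta,A^U\rangle}|\le1-c$.
\end{lemma}

\begin{proof}
Let $Y=\langle\theta,A^U\rangle$, and let $Y'$ be an independent copy. Then $|\E\,e^{\ii Y}|^2=\E\cos(Y-Y')$.

\medskip\noindent\textbf{Case 1: $\|\theta\|R^2>1$.} Here $r=r_0$, so $|U|\le C$ and $\|\theta\|\ge c$. Take a path $p_0,p_1,\dots,p_{t+1}$ from a red vertex to a blue vertex, with $t\ge1$ and $p_1,\dots,p_t\in U$. Attach $p_1,\dots,p_{t-1}$ to $p_0$ along this path, and complete the resulting seed in the connected graph $G-p_t$. We may then attach $p_t$ as a leaf to either $p_{t-1}$ or $p_{t+1}$.

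This gives two values of $Y$ that differ by $\theta_i-\theta_j$, with $i$ red and $j$ blue. The hole can be filled in at most $4^{|U|}$ ways, so both values have probability at least $c$. The lemma follows from \eqref{eq:gap}.

\medskip\noindent\textbf{Case 2: $\|\theta\|R^2\le1$.} Here $\|\theta\|r^2\ge c$. We may shift all coordinates of $\theta$ by a common number, and each by a multiple of $2\pi$, so that $|\theta_i-\theta_j|\le\|\theta\|$ for all $i,j$. Then $|Y-Y'|\le\|\theta\|\,|U|\le1$, and hence $\E\cos(Y-Y')\le1-\frac12\Var Y$. It remains to show that $\Var Y\ge c$. Since $\sum_iA^U_i$ is constant,
\begin{equation}\label{eq:var}
\Var Y=\sum_{i<j}(\theta_i-\theta_j)^2\,\bigl(-\Cov(A_i^U,A_j^U)\bigr).
\end{equation}
For $y,y'\in U$, let $\gamma$ be the branch grown from $y$, and let $X$ be an independent walk from $y'$ stopped on $\Gamma$. For $i\ne j$, Wilson's theorem gives
\begin{multline}\label{eq:cov}
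\Pr[y\in F_i]\Pr[y'\in F_j]-\Pr[y\in F_i,\,y'\in F_j]\\
=\Pr[\gamma\text{ ends on }\Gamma_i,\ X\text{ meets }\gamma,\ X\text{ ends on }\Gamma_j].
\end{multline}
Summing over $y,y'$ shows that every term of \eqref{eq:var} is nonnegative.

Let $x$ be the vertex in the definition of a pocket. By Lemma~\ref{lem:rw}(b), there is an absolute $\zeta_1\in(0,\frac12)$ with $\frac18\le h\le\frac78$ on $B(x,\zeta_1r)$. Take an absolute $\zeta_2$ much smaller than $\zeta_1$, and require $r_0\ge1/\zeta_2$. Let $y,y'\in B(x,\zeta_2r)$.

The branch $\gamma$ ends on red with probability at least $\frac18$, and its diameter is at least $r/2$. By Lemma~\ref{lem:rw}(a), the walk $X$ hits $\gamma$ before leaving $B(x,\zeta_1r)$ with probability at least $\frac12$. From there, $X$ ends on blue with probability at least $\frac18$. So \eqref{eq:cov}, summed over red $i$ and blue $j$, is at least $\frac1{128}$. There are at least $cr^4$ such pairs $y,y'$. By \eqref{eq:gap} and \eqref{eq:var}, $\Var Y\ge c\|\theta\|^2r^4\ge c$.
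\end{proof}

\subsection{Locating a New Pocket}

Put $\kappa^*=\eps n/(2R)$. Call a vertex $x$ a \emph{site} if it lies in no pocket, $\dist(x,\Gamma)=r$, and $\frac13\le h(x)\le\frac23$.

\begin{lemma}\label{lem:site}
Let $\Gamma$ be a wide seed with $\kappa_R(\Gamma)<\kappa^*$. If some red vertex is within distance $r$ of some blue vertex, then there is a site.
\end{lemma}

\begin{proof}
Let $\Omega=\{y:h(y)\ge\frac12\}$. By the maximum principle, every component of $\Omega$ contains a red tree, and every component of $V\setminus\Omega$ contains a blue tree. A shortest path between the given red and blue vertices contains an edge $f$ between $\Omega$ and $V\setminus\Omega$. Take a bond that contains $f$ and is contained in the cut defined by $\Omega$. Each of its sides contains a tree of $\Gamma$, and so has diameter at least $\eps n$.

List the edges of the bond as in Lemma~\ref{lem:bond}, and let $x_1,x_2,\dots$ be their endpoints in $\Omega$. Consecutive terms are within distance $1$, and the sequence has diameter at least $\eps n-2$. It therefore meets at least $\kappa^*$ cells. So some $x_i$ is not a contact. In particular, $x_i$ lies in no pocket.

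We claim that $\dist(x_i,\Gamma)>r$. Otherwise, some tree meets $B(x_i,r)$, and no other tree meets $B(x_i,R)$. Consider a walk from either endpoint of the $i$th edge. If $L$ is large, Lemma~\ref{lem:rw}(a) shows that it hits this tree first with probability greater than $\frac12$. Then both endpoints are in $\Omega$ or both are outside, a contradiction.

The endpoints of $f$ are within distance $r$ of $\Gamma$. Move along the sequence from $x_i$ toward $f$, and let $x$ be the first term at distance exactly $r$ from $\Gamma$. All terms passed are at distance at least $r\ge2$ from $\Gamma$. So $x$ lies in the same hole as $x_i$, which is not a pocket. Finally, $x\in\Omega$ has a neighbor outside $\Omega$. Lemma~\ref{lem:rw}(b) gives $\frac12\le h(x)\le\frac12+C/r\le\frac23$ if $r_0$ is large.
\end{proof}

\subsection{Sealing a Pocket}

\begin{lemma}\label{lem:seal}
Let $x$ be a site of a wide seed $\Gamma$, and let $W$ be the hole containing $x$. There is an adaptive sequence of growth steps, all started in $W$, whose outcome $\Gamma'$ has the following properties.
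\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item With probability at least $\frac12$, the vertex $x$ lies in a pocket of $\Gamma'$.
\item $\E\exp\bigl(\beta(\kappa_R(\Gamma')-\kappa_R(\Gamma))\bigr)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=L^2r=R/8$. For $j\ge0$, let
\[
s_j=4^{-j}t,\qquad Q_j=\bigl\{y\in V:\bigl||y-x|-4t\bigr|\le2^{-j}t\bigr\}.
\]
Let $N_j$ be a maximal subset of $Q_j\cap W$ with pairwise distances greater than $s_j$. Then $|N_j|\le C16^j$ with $C$ absolute. Let $J$ be the first index with $s_J<1$, so that $N_J=Q_J\cap W$.

In round $j=0,1,\dots,J$, we grow from each vertex of $N_j$. Every walk stays in $W$ until it is stopped. A walk in round $j+1$ \emph{strays} if it leaves $Q_j$ before it is stopped. To do so, it must travel a distance of at least $2^{j-1}s_j$. While it is in $Q_j$, it is within distance $s_j$ of $N_j$, which already belongs to the seed. By repeated use of \eqref{eq:half}, it strays with probability at most $C\exp(-c2^j)$, with absolute constants.

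Choose an absolute $j_0$ so large that these bounds, summed over all walks in the rounds after $j_0$, total at most $\frac14$. Call those walks \emph{late} and the others \emph{early}. The number of early walks is at most an absolute constant $C_1$ that does not depend on $L$. If a late walk strays, we finish its growth step and then stop the whole procedure.

\medskip\noindent\emph{Proof of (i).} Every walk starts outside $B(x,t)$, and some tree meets $B(x,r)$. By Lemma~\ref{lem:rw}(a), an early walk enters $B(x,Lr)$ before it is stopped with probability at most $CL^{-\xi}$. Take $L$ so large that $C_1CL^{-\xi}\le\frac14$. Then, with probability at least $\frac12$, no early walk does this and no late walk strays.

On this event the seed is unchanged in $B(x,Lr)$, so $\dist(x,\Gamma')=r$. The value $h(x)$ changes by at most the probability that the walk from $x$ leaves $B(x,Lr)$ before hitting $\Gamma$. For large $L$, this is at most $\frac1{12}$ by Lemma~\ref{lem:rw}(a). Finally, every vertex of $W$ at distance exactly $4t$ from $x$ belongs to $\Gamma'$. So the hole containing $x$ has diameter less than $8t=R$, and it is a pocket.

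\medskip\noindent\emph{Proof of (ii).} By Lemma~\ref{lem:walk}(i), each early walk multiplies the expectation by at most $2$. The late walks, up to the moment when one of them strays, add vertices only in $B(x,5t)$. Together they raise $\kappa_R$ by at most a constant. There is at most one late walk that strays. By the strong Markov property and Lemma~\ref{lem:walk}(i), its remainder contributes another factor of at most $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}

If $\kappa_R(\Gamma)>\kappa^*/2$, the theorem follows from $|\varphi_\Gamma|\le1$, provided that $c\le\beta\eps/8$. So assume $\kappa_R(\Gamma)\le\kappa^*/2$. We grow the seed in two phases.

\paragraph{Phase 1: Bisection.} Since $\Gamma$ is linked, some path of length at most $2n/\eps$ in $G$ joins a red vertex to a blue vertex. Grow from its middle vertex, and keep the half whose ends have different colors. Repeat until the length is at most $r$. The number of steps is at most some fixed $b$ with $2^b\le Cn/R$. From now on, there are a red and a blue vertex within distance $r$ of each other.

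\paragraph{Phase 2: Trials.} Let $M=\lfloor c_2\kappa^*\rfloor$ for a small constant $c_2$. We perform up to $M$ trials, and stop early if the contact number reaches $\kappa^*$. A trial finds a site by Lemma~\ref{lem:site} and runs the procedure of Lemma~\ref{lem:seal}. It leaves all existing pockets intact. With conditional probability at least $\frac12$, it adds a new one.

\medskip
Let $\Gamma'$ be the final seed. By Lemmas~\ref{lem:walk}(i) and~\ref{lem:seal}(ii) and Markov's inequality,
\[
\Pr[\kappa_R(\Gamma')\ge\kappa^*]\le2^b\,C^M\,e^{-\beta\kappa^*/2}\le Ce^{-cn/R}
\]
when $c_2$ is small enough. By a Chernoff bound, the probability that all $M$ trials are performed and fewer than $M/4$ succeed is at most $e^{-M/16}$. So $\Gamma'$ has at least $M/4$ pockets, except with probability $Ce^{-cn/R}$.

Given $\Gamma'$, the vector $A$ is a constant plus the sum of the independent vectors $A^U$ over the holes $U$. Lemma~\ref{lem:damp} therefore gives
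\[
|\varphi_\Gamma(\theta)|\le\E\,|\varphi_{\Gamma'}(\theta)|\le(1-c)^{M/4}+Ce^{-cn/R}\le Ce^{-cn/R}.
\]
This completes the proof.\qed

\section{Edges with Two Large Sides: Proof of Theorem~\ref{thm:arm}}\label{sec:arm}

Far from the border of the grid, Theorem~\ref{thm:arm} is a direct consequence of Theorem~\ref{thm:escape}. The argument below also covers edges near the border. All constants in this section are absolute, and we may assume that $\rho$ is large.

Let $T$ be a uniform spanning tree of $G$. The duals of the edges outside $T$ form a uniform spanning tree $T^*$ of $G^*$. Let $x$ and $y$ be the faces on the two sides of $e$, with $x\in\Fa$. Put $\rho'=\lfloor\rho/4\rfloor$, and let $D$ be the set of inner faces within distance $\rho'$ of $x$. Define the event
\[
\mathcal E=\bigl\{T^*\text{ has no path from $x$ to $y$ with all vertices in }D\cup\{o\}\bigr\}.
\]
If $e\in T$, the bond between the components of $T-e$ is dual to the cycle formed by $e^*$ and the path of $T^*$ from $x$ to $y$. If $\mathcal E$ fails, the endpoints of this bond have diameter at most $2\rho'+1<\rho$. By Lemma~\ref{lem:bond}, it thus suffices to show that $\Pr[\mathcal E]\le C\rho^{-3/4}$.

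The event $\mathcal E$ is decreasing, and it depends only on the dual edges with an endpoint in $D$. So its probability can only rise if we merge $\Fa\setminus D$ into $o$. Sample the tree of the merged graph by Wilson's algorithm, with walks stopped on leaving $D$. The event $\mathcal E$ then requires two things: the branches from $x$ and $y$ have no common vertex in $D$, and one of them \emph{escapes}, meaning that it leaves $D$ by a step into $\Fa\setminus D$.

At the cost of a factor of $2$, fix the face $p\in\{x,y\}\cap D$ whose branch escapes, and sample that branch first. Let $p'$ be the other face, and put
\[
t=\min\{\dist(p,\Z^2\setminus\Fa),\,\rho'\}.
\]
A walk started in $D$ within distance $t$ of $p$ escapes with probability at most $Ct/\rho$. This is trivial if $t\ge\rho'/4$. Otherwise it is the gambler's ruin estimate, since the walk must travel a distance $\rho'/2$ inside a half-plane whose boundary is within $2t$ of its start. If $t\le100$, we are done.

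So let $t>100$ and $s=\lfloor t/8\rfloor$. The disc of radius $4s$ about $p$ lies in $D$. Let $\eta$ be the branch from $p$ up to its first exit from the disc of radius $s$. Given $\eta$, the rest of the branch is the loop-erasure of a walk from the tip of $\eta$, conditioned to leave $D$ before returning to $\eta$~\cite[Lemma~3.2]{BM}.

Let $\nu$ be the probability that the unconditioned walk from the tip leaves the disc of radius $2s$ before returning to $\eta$. From any exit point of that disc, the walk leaves $D$ before hitting $\eta$ with probability at least $c$. This is because $D$ lies in a half-plane whose boundary is within $t+2$ of $p$. So the conditioning event has probability at least $c\nu$, and
\[
\Pr[\text{the branch escapes}\mid\eta]\le\frac{\nu\cdot Ct/\rho}{c\nu}\le\frac{Ct}{\rho}.
\]
For the two branches to be disjoint in $D$, the independent walk from $p'$ must avoid $\eta$ until it leaves the disc of radius $s$. By Theorem~\ref{thm:escape},
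\[
\Pr[\mathcal E]\le C\,\frac t\rho\,t^{-3/4}\le C\rho^{-3/4}.
\]
This completes the proof.\qed

\section{Conclusion}

For every fixed number of districts, the exactly balanced spanning tree distribution on a grid cuts each edge with probability $O(n^{-3/4})$, and some edge attains this order. Two questions remain beyond our method.

The first is the dependence on $k$. Our constants deteriorate as $k$ grows, and we prove nothing when $k$ is, say, a power of $n$. On the $n\times n$ grid a typical district should have diameter about $n/\sqrt k$. This suggests a separation probability of order $(n/\sqrt k)^{-3/4}$, uniformly in $k$.

The second is to go beyond rectangles with equal populations. The construction of pockets relies mainly on planarity and on basic random walk estimates, so it may adapt to other planar graphs. Our lower bound on $Z(a)$, however, uses translations of the grid, and would need a different argument.

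\appendix
\section{Deferred Proofs from Section~\ref{sec:prelim}}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:bond}]
List the edges along the dual cycle, starting at $o$ if the cycle visits $o$. Consecutive edges then share an inner face. In particular, the endpoints of a bond with $t$ edges have diameter at most $t$.

Let $Q$ be the smallest rectangle containing these endpoints, and suppose that its diameter is less than $\rho\le n-1$. Then $Q$ misses a full row and a full column, so $V\setminus Q$ is connected. No edge of the bond touches $V\setminus Q$, so this set lies on one side. The other side lies in $Q$ and has diameter less than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rw}]
Tile $\Z^2$ by copies of $V$, each the mirror image of its neighbors, and let $\pi:\Z^2\to V$ be the folding map. It is $1$-Lipschitz, it is the identity on $V$, and it is an isometry on each tile. It sends simple random walk on $\Z^2$ to the walk on $G$. Harmonic and subharmonic functions lift accordingly.

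\medskip\noindent(a) Consider the distances from $x$ to the other points of $\pi^{-1}(x)$. At most two distinct values among them are less than $n$. Call a power $\sigma$ of $8$ \emph{good} if $8s\le\sigma\le t/8$ and neither of these values lies in $[\sigma/4,4\sigma]$. There are at least $\log_8(t/s)-C$ good powers. For a good $\sigma$, the map $\pi$ sends the annulus $\{y\in\Z^2:\sigma/2\le|y-x|\le2\sigma\}$ into $\{y\in V:\sigma/4\le|y-x|\le2\sigma\}$.

When the walk is first at distance $\sigma$ from $x$, lift its future to a walk on $\Z^2$ started at the same point. With probability at least an absolute $c$, the lifted walk closes a circuit around $x$ before leaving the annulus. The set $K$ joins $B(x,s)$ to a vertex at distance at least $t/2$ from $x$, so the circuit meets $K$. The walk on $G$ then hits $K$ before its distance from $x$ next equals $\sigma/8$ or $8\sigma$. A walk that crosses in either direction without hitting $K$ must survive this test at every good power. This proves both bounds.

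\medskip\noindent(b) This is the difference estimate~\cite[Theorem~6.3.8]{LL}, applied to $h\circ\pi$.

\medskip\noindent(c) We may assume that $r$ is large. Let $\sigma\in[r/4,r/2]$ be an integer. The walk on $\Z^2$ from $x$ leaves the disc of radius $\sigma$ about $x$ at any given point with probability at most $C/r$~\cite[Lemma~6.3.7]{LL}. So $H(x)$ is at most $C/r$ times the sum of $H\circ\pi$ over the boundary of that disc. Now average over $\sigma$. Each point lies on boundedly many of these boundaries, and each vertex has boundedly many preimages within distance $n$ of $x$.

\medskip\noindent(d) Pick $y\in K\cap B(x,n)$. By (a), there is an absolute $\zeta>0$ such that a walk from $B(y,\zeta\eps n)$ hits $K$ before leaving $B(y,\eps n)$ with probability at least $\frac12$. By the invariance principle, the lifted walk from $x$ comes within distance $\zeta\eps n$ of $y$ before moving a distance $3n$ with probability at least $c$.
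\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
For $D\subseteq\Fa$, let $\Delta_D$ be $4I$ minus the adjacency matrix of $D$. By duality and the matrix-tree theorem, $\spn(G)=\det\Delta_{\Fa}$. Deleting the cut edges of $P$ is dual to contracting their duals, which merges $x_1,\dots,x_t$ into $o$. Hence $\spn(P)=\det\Delta_{\Fa\setminus\{x_1,\dots,x_t\}}$. By Cramer's rule,
\[
\frac{\det\Delta_{D\setminus\{x\}}}{\det\Delta_D}=\Delta_D^{-1}(x,x)=\tfrac14\,g_D(x).
\]
Removing the faces one at a time gives the product. The second statement is the standard formula for the law of a loop-erased walk~\cite[Section~9.5]{LL}.
\end{proof}

\end{document}
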